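\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^{\infty}}
\newcommand{\Jo}{\mathcal{J}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\dist}{dist}

\title[Powers generating a proper normal subgroup]{Powers generating a proper normal subgroup of the Cremona group over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

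\begin{document}

\begin{abstract}
Let $g$ be a loxodromic element of the plane Cremona group over any field. For all $m$ above a threshold, we determine whether the normal closure of $g^m$ is free and purely loxodromic and, over an algebraically closed field, whether it is proper. In characteristic zero the threshold is an absolute constant. In characteristic $p$ it is $O(1+\log_p\lambda(g))$, where $\lambda(g)$ is the dynamical degree, and this order is optimal. For the H\'enon map attached to a general odd polynomial of large degree, we show that the $m$-th power generates a proper normal subgroup if and only if $m\geq 6$.
\end{abstract}

\maketitle

\section*{Introduction}

Once a group is known not to be simple, one wants to know which of its elements lie in a proper normal subgroup. For the Cremona group $\Bir(\PP^2_k)$, non-simplicity is due to S.~Cantat and S.~Lamy \cite{CL} when $k$ is algebraically closed, and to A.~Lonjou \cite{Lo} for every field.

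Both proofs use the action on the infinite-dimensional hyperbolic space $\HH$ attached to the algebraic closure of $k$. An element $g$ is \emph{loxodromic} if its dynamical degree $\lambda(g)=\lim\deg(g^n)^{1/n}$ exceeds $1$. It then translates a geodesic $\Ax(g)$ by $L(g)=\log\lambda(g)$. Lonjou shows that the map $h_n\colon(x,y)\mapsto(y,y^n-x)$ has the WPD property when the characteristic does not divide $n$, so that the normal closure $\nc{h_n^m}$ is proper for some $m$. After work of N.~Shepherd-Barron \cite{SB} and C.~Urech \cite{Ur}, the elements of infinite order that have \emph{some} power with proper normal closure were classified, over an algebraically closed field, by S.~Cantat, V.~Guirardel and A.~Lonjou \cite{CGL}.

Our purpose is to say \emph{which} powers have this property. Let $E(g)$ be the stabilizer of $\Ax(g)$ in $\Bir(\PP^2_k)$. For $f\in E(g)$, put $\operatorname{sgn}(f)=\pm1$ according as $f$ preserves or reverses the orientation of the axis. Define the integer $e(g)\geq0$ by
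\[
e(g)\,\Z=\{m\in\Z\mid fg^mf^{-1}=g^{\operatorname{sgn}(f)m}\text{ for all }f\in E(g)\}.
\]
Thus $e(g)$ divides $m$ exactly when $\langle g^m\rangle$ is normal in $E(g)$. Throughout, $p$ is the characteristic of $k$, and $\log_p$ is to be read as $0$ when $p=0$.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $k$ be any field, let $g\in\Bir(\PP^2_k)$ be loxodromic, and let
\[
m\geq C\,(1+\log_p\lambda(g))
\]
be an integer. The following are equivalent:
\begin{enumerate}
\item $e(g)$ divides $m$;
\item $\nc{g^m}$ is a free group whose non-trivial elements are loxodromic.
\end{enumerate}
If $k$ is algebraically closed, they are also equivalent to:
\begin{enumerate}[resume]
\item $\nc{g^m}\neq\Bir(\PP^2_k)$.
\end{enumerate}
The implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$ hold for every $m\geq1$.
\end{thm}

If the pointwise stabilizer $\Phi$ of the axis is finite and $g^a$ centralizes it, then $e(g)$ divides $a|\Phi|$. This applies to $h_n$, so Theorem~\ref{main} contains the non-simplicity theorem of \cite{Lo}. In characteristic zero it decides every exponent of every loxodromic element, except for those below a bound that depends on nothing. In positive characteristic the logarithmic term cannot be improved.

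\begin{thm}\label{sharp}
Let $k$ be algebraically closed of characteristic $p>0$. For every $N\geq1$ there is a H\'enon map $g$ with $e(g)=1$ and $\lambda(g)\leq p^{N+3}$ such that $\nc{g^m}=\Bir(\PP^2_k)$ for $1\leq m\leq N$.
\end{thm}

As in \cite{Lo}, the normal subgroups come from geometric small cancellation. We use the following special case of \cite[Theorem 1.3]{Gu}; see also \cite{DGO}.

\begin{thm}[\cite{DGO,Gu}]\label{sc}
There is an absolute constant $A$ with the following property. Let a group act by isometries on $\HH$, and let $w$ be a loxodromic element such that $\langle w\rangle$ is normal in the stabilizer of $\Ax(w)$. Assume that $L(w)\geq A$, and that the $A$-neighbourhoods of any two distinct translates of $\Ax(w)$ meet in a set of diameter at most $L(w)/A$. Then $\nc{w}$ is free and its non-trivial elements are loxodromic.
\end{thm}

The main step towards Theorem~\ref{main} is therefore a bound on the overlap of two axes. Shepherd-Barron \cite{SB} proved that this overlap is bounded for each given $g$. Cantat and Lamy bounded it explicitly for general maps and for certain automorphisms of surfaces, which gave them uniform exponents in those cases. We obtain a bound that is uniform over all loxodromic elements.

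\begin{thm}\label{rigid}
For every $r>0$ there is a constant $C(r)$, independent of the field, such that the following holds. If $g$ is loxodromic and $f\Ax(g)\neq\Ax(g)$, then the $r$-neighbourhoods of these two geodesics meet in a set of diameter at most $C(r)\,(1+\log_p\lambda(g))\,L(g)$.
\end{thm}

Our proof does not give the best value of $C$. For some H\'enon maps, a different method settles every exponent.

\begin{thm}\label{henon}
Let $k$ be algebraically closed, let $P\in k[y]$ have degree $n\geq16$, and let $h(x,y)=(y,P(y)-x)$.
\begin{enumerate}[(a)]
\item Suppose that $p=0$ or $p>n$, that $P$ is odd, and that its coefficient of $y^{n-2}$ is non-zero. Then, for $m\geq1$, the subgroup $\nc{h^m}$ is proper if and only if $m\geq6$.
\item Suppose that $P=y^n$ and $p\nmid n$, so that $h=h_n$. Then $\nc{h^m}$ is proper for every even $m\geq12$.
\end{enumerate}
\end{thm}

These proper subgroups contain no non-trivial linear map (Lemma~\ref{giz}), so properness also holds over any field of definition of $P$. We have not decided the exponents $6$, $8$ and $10$ in (b).

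Let us compare our proofs with earlier ones. Descending chains of algebraic subgroups attached to an axis already appear in \cite{SB,Ur,CGL}; what we add is a bound on their length. In the group of polynomial automorphisms of Jacobian one, J.-P.~Furter and S.~Lamy \cite{FL}, following V.~Danilov, showed that a product of at most four H\'enon maps normally generates the whole group, while a generic product of at least seven does not. Theorem~\ref{henon}(a) concerns the two lengths in between, in the larger Cremona group, and its cases $m\leq4$ are essentially theirs. Its properness part adapts the area argument of I.~Agol \cite{Ag} and M.~Lackenby \cite{La} for Dehn fillings.

Section~\ref{s1} proves Theorem~\ref{rigid}. Section~\ref{s2} deduces Theorem~\ref{main} and constructs the examples of Theorem~\ref{sharp}. Section~\ref{s3} proves Theorem~\ref{henon}.

\section{Uniform rigidity of axes}\label{s1}

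It is enough to prove Theorem~\ref{rigid} over the algebraic closure. Unless stated otherwise, $k$ is from now on algebraically closed and $G=\Bir(\PP^2_k)$.

\subsection{The Picard--Manin space}
We refer to \cite{CL,Lo} for the construction. A \emph{model} is a smooth projective surface $S$ with a birational map to $\PP^2$. On any model, a Picard--Manin class is written $z=z_S-\sum a_qe_q$, where $z_S\in\Pic(S)\otimes\mathbb{R}$ and $q$ runs over the proper and infinitely near points of $S$. The class is \emph{integral} if it is the class of a divisor on some model, and \emph{nef} if this divisor is nef. For a nef class, $z_S$ is nef, the $a_q$ are non-negative, and their maximum is attained at a proper point.

When the sum is finite, the number $\omega(z)=-K_S\cdot z_S-\sum a_q$ does not depend on $S$, so it is $G$-invariant. Suppose that $z_S=-\mu K_S+cF$, where either $c=0$ or $F$ is the fibre class of a ruling of $S$. Expanding gives
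\begin{equation}\label{NF}
z^2=\mu\,\omega(z)+2\mu c+\sum a_q(\mu-a_q).
\end{equation}

Let $\ell$ be the class of a line. Then $\HH=\{x\mid x^2=1,\ x\cdot\ell>0\}$, with $\cosh\dist(x,x')=x\cdot x'$, and $\deg f=\ell\cdot f\ell$. A \emph{cusp} is a primitive integral class $F$ with $F^2=0$ and $F\cdot\ell>0$. Distinct cusps satisfy $1\leq F\cdot F'\leq2(x\cdot F)(x\cdot F')$ for every $x\in\HH$. Hence the open horoballs
\[
B_F=\{x\in\HH\mid x\cdot F<1/\sqrt2\}
\]
are pairwise disjoint.

We shall use the following results.
\begin{enumerate}[(F1)]
\item \cite{BC} A loxodromic element $g$ has $\lambda(g)\geq 1.17$, and its centralizer is virtually cyclic.
\item \cite{BF} In the Zariski topology of $G$, left and right translations are homeomorphisms. The maps of degree at most $d$ form a closed Noetherian subspace, which is a quotient of the space of triples of forms of degree $d$ that define birational maps. A closed subgroup of bounded degree is a linear algebraic group.
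\item \cite[Theorem 5.3]{Se} There is an absolute constant $J$ such that every finite subgroup of $G$ of order prime to $p$ has a normal abelian subgroup of rank at most $2$ and of index dividing $J$. (There is no condition on the order if $p=0$.)
\item \cite{Br} A linear algebraic group has a finite subgroup that meets every connected component.
\end{enumerate}

Note that a subgroup of bounded degree normalized by a loxodromic element $g$ fixes $\Ax(g)$ pointwise. Indeed, its set of fixed points is non-empty, closed, convex and $g$-invariant.

\subsection{A point of bounded degree on every axis}
The first step is a form of the classical Noether--Fano argument.

\begin{lemma}\label{thick}
Every loxodromic element has a conjugate $g$ whose axis contains a point $x$ with $x\cdot\ell\leq21$. This conjugate satisfies $\deg g\leq42^2\lambda(g)$.
\end{lemma}

\begin{proof}
The axis is connected and is not contained in a horoball, so it has a point $x$ that lies in no $B_F$. This point is a limit of points $x'=z/\sqrt{z^2}$, where $z=s\,g^{-j}\ell+s'g^j\ell$ and $s,s',j$ are positive integers. Choose one with $\exp\dist(x,x')\leq1.05$. Then $x'\cdot F\geq1/2$ for every cusp $F$, and it is enough to find $\ell'\in G\ell$ with $x'\cdot\ell'\leq20$. The class $z$ is nef and $\omega(z)=3(s+s')>0$.

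On a model $S$ isomorphic to $\PP^2$, or to a Hirzebruch surface $\FF_n$ with a chosen ruling $F$, write $z_S=-\mu K_S+cF$, with $c=0$ on $\PP^2$. Then $6\mu$ is a positive integer. Choose such a model with $(\mu,z_S^2)$ lexicographically minimal.

We claim that all $a_q\leq\mu$ and that $c\geq0$. Suppose that $a_q>\mu$ at a proper point. On $\PP^2$, blowing up $q$ replaces $\mu$ by $(3\mu-a_q)/2<\mu$. On $\FF_n$, the elementary transformation at $q$ keeps $\mu$ and changes $z_S^2$ by $(2\mu-a_q)^2-a_q^2<0$. Next, on $\FF_n$, intersecting with a section $\sigma$ of square $-n$ gives
\begin{equation}\label{sec}
\mu(2-n)+c\geq0.
\end{equation}
If $c<0$, then $n\leq1$, and changing the ruling or contracting $\sigma$ replaces $\mu$ by $\mu+c/2$ or $\mu+c/3$. This proves the claim.

Now rescale $\mu$, $c$, $a_q$ and $\omega$ so that they refer to $x'$, and let $I=\{q\mid a_q>\mu/2\}$. All terms in \eqref{NF} are non-negative, so
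\[
\omega+2c+\sum_{q\in I}(\mu-a_q)+\sum_{q\notin I}a_q\leq\frac2\mu .
\]
Since $\omega=\mu K_S^2+2c-\sum a_q$, it follows that $\mu\,\bigl|K_S^2-|I|\bigr|\leq2/\mu$. If $\mu>4$, then $|I|=K_S^2$. The non-zero integral class $F'=-K_S-\sum_{q\in I}e_q$ is then isotropic, and $x'\cdot F'=\omega+\sum_{q\notin I}a_q$ lies in $[0,1/2)$. This contradicts the choice of $x'$. Hence $\mu\leq4$.

If $S=\PP^2$, its line class $\ell'$ has $x'\cdot\ell'=3\mu\leq12$. Otherwise $2\mu=x'\cdot F\geq1/2$, and $c\leq2$ by \eqref{NF}. For $n\geq1$, the curves of class $\sigma+nF$ through $n-1$ general points define a birational map to $\PP^2$. By \eqref{sec}, their class $\ell'$ satisfies
\[
x'\cdot\ell'\leq\mu(n+2)+c\leq4\mu+2c\leq20.
\]
For $n=0$, the curves of type $(1,1)$ through a point give $x'\cdot\ell'\leq4\mu+c$.

Finally, $x\cdot\ell\leq21$ implies $\dist(x,\ell)\leq\log42$, hence $\dist(\ell,g\ell)\leq2\log42+L(g)$.
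\end{proof}

\subsection{Elements that almost fix a point}
Put $d=4800$ and $\nu=3\binom{d+2}{2}$. If $x\cdot\ell\leq21$, an element moving $x$ by at most $1$ has degree at most $42^2\exp(1)<d$. We represent maps of degree at most $d$ by triples of forms of degree $d$, that is, by points of $k^\nu$. Call a subgroup of $G$ \emph{small} if it is closed, consists of maps of degree at most $d$, and is cut out among such maps by forms of degree $d\nu$ on $k^\nu$.

\begin{lemma}\label{margulis}
There is an absolute constant $\eps>0$ such that, if $x\cdot\ell\leq21$, the set $B=\{f\in G\mid\dist(x,fx)\leq\eps\}$ is contained in a small subgroup.
\end{lemma}

\begin{proof}
Let $b,f,z\in G$ be given by triples of degree $d$. The coefficients of the non-zero triple $(R_i)=b\circ f\circ z$ are forms of degree $d$ in those of $f$. We have $\deg(bfz)\leq d$ if and only if the linear system $R_iQ_j=R_jQ_i$ has a non-zero solution $(Q_i)\in k^\nu$. For fixed $b$ and $z$, this is the vanishing of minors of size $\nu$, which are forms of degree $d\nu$ in $f$.

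Let $M$ be the dimension of the space of all forms of degree $d\nu$ on $k^\nu$, and take $\eps=1/(M+1)$. For $j\leq M+1$, the set $B^j$ of products of $j$ elements of $B$ consists of maps of degree at most $d$. The closed sets
\[
Z_j=\{f\in G\mid\deg(bf)\leq d\text{ for all }b\in B^j\},\qquad0\leq j\leq M+1,
\]
contain the identity and are defined by an increasing sequence of spaces of forms. So $Z_j=Z_{j+1}$ for some $j\leq M$. Writing $Z$ for this set, we get $BZ\subset Z$.

Let $H=\{f\mid fZ\subset Z\}$. Then $B\subset H\subset Z$, and $H$ is defined by the conditions $\deg(bfz)\leq d$ for $b\in B^j$ and $z\in Z$. If $f\in H$, the decreasing sequence of closed sets $f^iZ$ is stationary, so $fZ=Z$. Hence $H$ is a group, and it is small.
\end{proof}

\subsection{The length of a descending chain}

\begin{prop}\label{chain}
There is an absolute constant $C_1$ with the following property. Let $H$ be a small subgroup, let $g\in G$, and put $H_j=\bigcap_{i=0}^jg^{-i}Hg^i$. Then $g$ normalizes $H_N$ for some $N\leq C_1(1+\log_p\deg g)$.
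\end{prop}

\begin{proof}
Conjugation by $g$ maps $H_{j+1}$ into $H_j$. By Noetherianity, a closed subgroup of $H$ that is mapped into itself is normalized by $g$, and it then lies in every $H_j$. So it suffices to find $N$ with $H_N=H_{N+1}$.

\emph{Step 1: the identity component.} Since $\dim H\leq\nu$, there is $j_0\leq\nu$ such that $H_{j_0}$ and $H_{j_0+1}$ have the same identity component $H^0$. This group is normalized by $g$.

We claim that $[H_{j_0}:H^0]\leq(C_2\deg g)^{C_2}$ for an absolute constant $C_2$. The group $H_{j_0}$ is a continuous image of the set of tuples $(f_0,\dots,f_{j_0})\in(k^\nu)^{j_0+1}$ such that each $f_i$ defines a birational map, each $f_i$ satisfies the equations of $H$, and $g\circ f_i$ is proportional to $f_{i+1}\circ g$. By Chevalley's theorem over $\Z$, the first condition defines a finite union of locally closed sets given by polynomials that do not depend on $k$. The other two are equations of degree $d\nu$ and $1+\deg g$. A subset of $k^a$ defined by equations of degree at most $D$ has at most $D^a$ irreducible components \cite{He}, and the claim follows.

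\emph{Step 2: the $p$-part.} If $p=0$, put $j_1=j_0$ and $W=H^0$. If $p>0$, there is $j_1$ with
\[
j_0\leq j_1\leq j_0+\log_p[H_{j_0}:H^0]\qquad\text{and}\qquad[H_{j_1}:H_{j_1+1}]<p.
\]
Let $W/H^0$ be the subgroup of $H_{j_1}/H^0$ generated by the elements of $p$-power order. These act trivially on the cosets of $H_{j_1+1}$, so $W\subset H_{j_1+1}$. It follows that $gWg^{-1}\subset W$, so $g$ normalizes $W$.

In both cases the groups $Q_j=H_j/W$, for $j\geq j_1$, are finite of order prime to $p$, and $g$ induces injections $\varphi\colon Q_{j+1}\to Q_j$.

\emph{Step 3: the part prime to $p$.} By (F4), some finite subgroup of $H_{j_1}$ maps onto $Q_{j_1}$. For a minimal one, the kernel lies in the Frattini subgroup, so its order has the same prime divisors as $|Q_{j_1}|$. By (F3), the group $Q_{j_1}$ thus has a normal abelian subgroup $T$ of rank at most $2$ and of index dividing $J$.

We claim that $v^J\in Q_\infty:=\bigcap Q_j$ for every $v\in Q_{j_1+2}$. Let $w_0\neq1$ be the $l$-primary component of $v^J$ for some prime $l$, and put $w_i=\varphi^i(w_0)$ for $i=1,2$. These three elements lie in $T$ and have the same order. Let $S$ be the group they generate. Since $w_1$ has maximal order in $S$, it is non-zero in $S/S^l$, a vector space of dimension at most $2$. Hence $S$ equals $\langle w_0,w_1\rangle$ or $\langle w_1,w_2\rangle$. As $\varphi$ maps the first group isomorphically onto the second, $S$ equals both. So $\varphi(S)=S$, and $S\subset Q_\infty$, as claimed.

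Consequently $Q_\infty$ contains $(T\cap Q_{j_1+2})^J$, which has index at most $J^3$ in $Q_{j_1+2}$. So $H_N=H_{N+1}$ for some $N\leq j_1+2+3\log_2J$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
Conjugate $g$ as in Lemma~\ref{thick}, and write $L=L(g)$. Let $H$ be given by Lemma~\ref{margulis} at the point $x$, and let $N$ be given by Proposition~\ref{chain}. The bound on $\deg g$ shows that $N\leq C_3(1+\log_p\lambda(g))$ with $C_3$ absolute.

Two geodesics of $\HH$ lie in a copy of $\mathbb{H}^3$. So there is a constant $c=c(r,\eps)$ with the following property: if their $r$-neighbourhoods meet in a set of diameter greater than $R+c$, they have unit speed parametrizations that stay within $\eps/2$ of each other on an interval of length $R$.

Suppose that this happens for $\Ax(g)$ and $f\Ax(g)$, with $R=(N+2)L$. Denote the parametrizations by $\gamma,\gamma'$ and the interval by $I$. We may assume that $g\gamma(t)=\gamma(t+L)$, and we choose $g'=fg^{\pm1}f^{-1}$ with $g'\gamma'(t)=\gamma'(t+L)$. Then $u=g^{-1}g'$ moves $\gamma(t)$ by at most $\eps$ whenever $t$ and $t+L$ lie in $I$. These points include $N+1$ consecutive points of the $g$-orbit of $x$. After replacing $f$ by some $g^if$, they are $x,g^{-1}x,\dots,g^{-N}x$.

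Hence $g^iug^{-i}\in H$ for $0\leq i\leq N$, that is, $u\in H_N$. This group has bounded degree and is normalized by $g$, so $u$ fixes $\Ax(g)$ pointwise. Therefore $g'=gu$ has the same axis as $g$, and $f\Ax(g)=\Ax(g)$.

So the overlap of distinct axes is at most $(N+2)L+c$. We conclude by the lower bound on $L$ in (F1). \qed

\section{Application to normal subgroups}\label{s2}

\subsection{Elements that normally generate the Cremona group}
Identify $G$ with the group of $k$-automorphisms of $K=k(x,y)$. A \emph{ruling} is a subfield $k(t)$ such that $K=k(t,t')$ for some $t'$. The class of a fibre of $t$ is a cusp, which we identify with the ruling. Distinct rulings satisfy $k(t)\cdot k(t')=[K:k(t,t')]$. The stabilizer of $k(x)$ is the de Jonqui\`eres group $\Jo=\PGL_2(k(x))\rtimes\PGL_2(k)$. The following lemma is due to M.~Gizatullin \cite{Gi}.

\begin{lemma}\label{giz}
A normal subgroup $N$ of $G$ that contains a non-trivial element preserving a ruling is equal to $G$. This applies in particular to a non-trivial linear map.
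\end{lemma}

\begin{proof}
We may assume that $N\cap\Jo\neq1$. The normal subgroup $\PGL_2(k(x))$ has trivial centralizer in $\Jo$, so $N$ meets it non-trivially and therefore contains $\PSL_2(k(x))$. In particular $N$ contains $(x,y+1)$, hence the simple group $\PGL_3(k)$. It also contains $(x,1/y)$ and its conjugate $(1/x,y)$. By the Noether--Castelnuovo theorem, $N=G$. Finally, a linear map fixes a point, so it preserves a pencil of lines.
\end{proof}

\begin{prop}\label{fix}
Let $g$ be loxodromic. A normal subgroup $N$ that contains $g$ and a non-trivial element fixing $\Ax(g)$ pointwise is equal to $G$.
\end{prop}

\begin{proof}
The pointwise stabilizer $\Phi$ of the axis has bounded degree and is normalized by $g$. The same is true of its closure, so $\Phi$ is closed. Suppose that its identity component $\Phi^0$ is non-trivial. By (F1), $g$ does not centralize $\Phi^0$, so $N\cap\Phi^0\neq1$. A connected algebraic subgroup of $G$ acts on a minimal model, that is, on $\PP^2$ or some $\FF_n$, so each of its elements preserves a ruling. Lemma~\ref{giz} applies.

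So let $\Phi$ be finite. Then $N$ contains an element $u$ of prime order $l$ that commutes with a power $g'\neq1$ of $g$. By the equivariant minimal model program \cite{Is}, $u$ is an automorphism of a model $S$ that either carries an invariant conic bundle, or is a del Pezzo surface with $\operatorname{rk}\Pic(S)^u=1$. Lemma~\ref{giz} handles conic bundles and $\PP^2$, so we exclude these.

If $\sigma\in G$ preserves two rulings $F$ and $uF$, then $u\sigma u^{-1}\sigma^{-1}\in N$ preserves $uF$. By Lemma~\ref{giz}, it is enough to find such a $\sigma$ that does not commute with $u$.

Suppose that $K_S^2\geq5$, and let $F$ be the class of a conic bundle. Then $uF\neq F$, and $F\cdot uF=1$ by the Hodge index theorem. In suitable coordinates $F=k(x)$ and $uF=k(y)$. The map $\sigma=(x,y+1)$ is the identity on $F$ but not on $uF$, so it does not commute with $u$.

Otherwise $S$ contains a $(-1)$-curve $E$. The class $\sum_{i<l}u^iE$ is an integer multiple of $K_S$, so $K_S^2$ divides $l$. Thus $K_S^2=1$, or $K_S^2=l\in\{2,3\}$.

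Suppose that $K_S^2=3$. Then $E+uE+u^2E=-K_S$. Put $F=-K_S-E$, and contract $u^2E$ to obtain a quartic del Pezzo surface $S'$. Its ten conic classes form five pairs with sum $-K_{S'}$, and $\{F,uF\}$ is one of them. In every characteristic, the exchange of the two members in an even number of pairs is induced by an automorphism of $S'$ \cite[\S3]{DD}. Let $\sigma$ do this for two pairs $\{F_1,F_1'\}$ and $\{F_2,F_2'\}$ other than $\{F,uF\}$.

If $\sigma$ commutes with $u$, it fixes the ample class $F+uF+u^2F=-2K_S$, so it is an automorphism of $S$. Its $(-1)$-eigenspace on $\Pic(S)\otimes\mathbb{R}$ is the plane spanned by the orthogonal classes $\alpha=F_1-F_2$ and $\beta=F_1-F_2'$, both of square $-2$. Then $u$ rotates this plane by $2\pi/3$, and $u\alpha\cdot\beta=\pm\sqrt3$. This is absurd, so $\sigma$ does not commute with $u$.

It remains to exclude $K_S^2\leq2$. The nef class $z=g'(-K_S)$ is $u$-invariant, so $z=-\mu K_S-\sum a_qe_q$. We have $z^2=\omega(z)=K_S^2$, and $\mu>1$ because $g'$ is loxodromic. By \eqref{NF}, some proper point $q$ has $a_q>\mu$. Since $\sum a_q^2<\mu^2K_S^2$, the orbit of this point has fewer than $K_S^2$ elements. So $K_S^2=l=2$ and $u$ fixes $q$. Now $u$ acts by $-1$ on $K_S^\perp$, so it is the involution of the anticanonical double cover. This cover is ramified at $q$, so $-K_S-2e_q$ is effective. Intersecting with $z$ gives $2\mu-2a_q\geq0$, a contradiction.
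\end{proof}

\subsection{Proof of Theorem \ref{main}}
Here $k$ is arbitrary. Assume (1). By Theorem~\ref{rigid} with $r=A$, and by (F1), the element $w=g^m$ satisfies the hypotheses of Theorem~\ref{sc} as soon as $C\geq\max(A\,C(A),\,A/\log1.17)$. This gives (2). Clearly (2) implies (3).

If (1) fails, then for some $f\in E(g)$ the element $fg^mf^{-1}g^{-\operatorname{sgn}(f)m}$ is non-trivial. It lies in $\nc{g^m}$ and fixes the axis pointwise, so (2) fails. When $k$ is algebraically closed, Proposition~\ref{fix} applied to $g^m$ shows that (3) fails too. \qed

\subsection{The logarithmic term in positive characteristic}
Let $P$ be a polynomial of degree $n\geq5$, and let $h=(y,P(y)-x)$. A \emph{$P$-sequence} is a sequence $(t_i)_{i\in\Z}$ in $K$ with
\[
k(t_0,t_1)=K,\qquad t_{i-1}+t_{i+1}=P(t_i).
\]
The shift $t_i\mapsto t_{i+m}$ is conjugate to $h^m$, and every conjugate of $h^m$ arises in this way. The reverse of a $P$-sequence is again a $P$-sequence. The rulings $F_i=k(t_i)$ satisfy $F_i\cdot F_j=n^{|i-j|-1}$ for $i\neq j$, and $\lambda(h)=n$.

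\begin{lemma}\label{match}
Let $(t_i)$ and $(\tilde t_i)$ be $P$-sequences with $k(\tilde t_{-1})=k(t_{-1})$, $k(\tilde t_0)=k(t_0)$ and $k(\tilde t_1)\cdot k(t_1)\leq3$. Then $\tilde t_0=\alpha t_0+\beta$ and $\tilde t_{-1}=\alpha't_{-1}+\beta'$ for some constants, and $P(\alpha t+\beta)-\alpha'P(t)$ has degree at most $3$.
\end{lemma}

\begin{proof}
Write $\tilde t_0=\phi(t_0)$ and $\tilde t_{-1}=\psi(t_{-1})$, with $\phi,\psi\in\PGL_2(k)$. Then
\[
\tilde t_1=P(\phi(t_0))-\psi(P(t_0)-t_1)
\]
has degree at most $3$ as a rational function of $t_0$ over $k(t_1)$. If $\psi$ is not affine, the second term has $n$ poles, counted with multiplicity. They are transcendental over $k$, so the first term cannot cancel them. Hence $\psi$ is affine. If $\phi$ is not affine, the first term then gives a pole of order $n$. So $\phi$ is affine too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
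Choose $c\in k$ such that $1,c,\dots,c^N$ are linearly independent over $\FF_p$, and let $V$ be the $\FF_p$-span of $1,\dots,c^{N-1}$. The polynomial $R(t)=\prod_{v\in V}(t-v)$ is additive, and its derivative is a non-zero constant $\kappa$. Put
\[
P(t)=ct+\kappa^{-1}R\,\bigl(R^p(R-1)^{2p}-c\bigr),\qquad g=(y,P(y)-x).
\]
Then $n=\lambda(g)=(3p+1)p^N\leq p^{N+3}$. Moreover $P'=R^p(R-1)^{2p}$, and $P(t+v)=P(t)+cv$ for $v\in V$.

For $b\in V$, the map $g$ conjugates the translation by $(a,b)$ to the translation by $(b,cb-a)$. Define $a_0=0$, $a_1=1$ and $a_{i+1}=ca_i-a_{i-1}$, so that $a_1,\dots,a_N$ are non-zero elements of $V$. For $1\leq m\leq N$, the map $g^m$ conjugates the translation by $(0,1)$ to the translation by $(a_m,a_{m+1})$. So $\nc{g^m}$ contains a non-trivial translation, and it equals $G$ by Lemma~\ref{giz}.

To prove that $e(g)=1$, it suffices to show that an element $u$ fixing $\Ax(g)$ pointwise is trivial. Let $(t_i)$ be the $P$-sequence with $t_0=x$ and $t_1=y$. The ends of the axis are $b^\pm=\lim_{j\to\infty}n^{-j}F_{\pm j}$, and $b^\pm\cdot F_0=b^+\cdot b^-=1/n$. The point $\sqrt{n/2}\,(b^++b^-)$ of the axis has intersection $\sqrt{2/n}$ with $F_0$, so it lies in $B_{F_0}$. The axis therefore meets every $B_{F_i}$. Since the horoballs are disjoint, $u$ preserves every $F_i$.

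By Lemma~\ref{match}, $u$ sends $t_i$ to some $\alpha_it_i+\beta_i$, and the recurrence gives
\[
P(\alpha_it+\beta_i)=\alpha_{i+1}P(t)+\beta_{i-1}+\beta_{i+1}.
\]
Differentiating, we see that $t\mapsto\alpha_it+\beta_i$ preserves each of the sets $\{R=0\}$ and $\{R=1\}$. So $R(\alpha_it+\beta_i)=R(t)$, whence $\alpha_i=1$ and $\beta_i\in V$. It follows that $c\beta_i=\beta_{i-1}+\beta_{i+1}$ for all $i$. Considering a $\beta_i$ of largest degree in $c$ shows that they all vanish.
\end{proof}

\section{The exact threshold for H\'enon maps}\label{s3}

In this section $P$ is as in Theorem~\ref{henon}, and $N=\nc{h^m}$.

\subsection{Small exponents}
We place ourselves in case (a) and show that $N=G$ for $m\leq5$. We write $\equiv$ for equality modulo $N$. Put
\begin{align*}
X_a&=(x+a,\,y),&u_a&=(x+a,\ y+P(x+a)-P(x)),\\
Y_a&=(x,\,y+a),&v_a&=(x+P(y+a)-P(y),\ y+a).
\end{align*}
Conjugation by $h$ acts by $v_a\mapsto X_a\mapsto Y_{-a}\mapsto u_{-a}$. So the groups $U_i=h^i\{X_a\mid a\in k\}h^{-i}$ satisfy $[U_i,U_{i+1}]=1$. Commutators of $U_0$ with $U_2$ add second differences of $P$ to $y$. Hence $[U_0,U_2]$ is a non-trivial subgroup of $\Jo$, and iterating commutators gives $U_1\subset\langle U_0,U_2\rangle$.

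If $m$ divides $3$, then $U_2\equiv U_{-1}$ commutes with $U_0$. If $m$ divides $4$, then $U_{-1}$ commutes modulo $N$ with $U_0$ and with $U_{-2}\equiv U_2$, hence with $U_1$. In both cases $[U_0,U_2]\subset N$, and Lemma~\ref{giz} applies.

Now let $m=5$. For $a+b+c=0$, a direct computation gives $X_au_cX_bu_aX_cu_b=1$. Conjugating by $h^2$ and changing the signs of $a,b,c$ yields $u_av_cu_bv_au_cv_b\equiv1$. Put
\begin{align*}
A(s,t)&=X_{-s}u_{s-t}X_t=(x,\ y+P(x+s)-P(x+t)),\\
B(s,t)&=Y_{-s}v_{s-t}Y_t=(x+P(y+s)-P(y+t),\ y).
\end{align*}
The $X_a$ commute with the $v_b$, and the $Y_a$ with the $u_b$. So the last relation gives
\begin{equation}\label{hex}
A(s_1,s_2)B(s_3,s_1)A(s_2,s_3)B(s_1,s_2)A(s_3,s_1)B(s_2,s_3)\equiv1
\end{equation}
for all $s_1,s_2,s_3\in k$. Since $P$ is odd, conjugation by $(x,-y)$ sends $A(s,t)$ to $A(t,s)$ and $B(s,t)$ to $B(-t,-s)$. Define
\[
\Omega(s,t)=B(t,-s)\,A(s,t)\,B(-t,s),
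\]
so that $\Omega(t,s)=\Omega(s,t)^{-1}$. Up to conjugation, \eqref{hex} and its conjugate by $(x,-y)$ read
\[
\Omega(s_1,s_2)\Omega(s_2,s_3)\Omega(s_3,s_1)\equiv1,\qquad
\Omega(s_2,s_1)\Omega(s_3,s_2)\Omega(s_1,s_3)\equiv1.
\]
Together they show that $\Omega(s_1,s_2)$ and $\Omega(s_2,s_3)$ commute modulo $N$. As $\Omega(s,t)\equiv\Omega(s,0)\Omega(0,t)$, all the $\Omega(s,t)$ commute modulo $N$.

Now $\Omega(s,-s)=A(s,-s)$. If $p_n$ is the leading coefficient of $P$, then
\[
\prod_{\zeta^n=1}A(\zeta s,-\zeta s)=Y_{2np_ns^n}.
\]
So $Y_1$ commutes modulo $N$ with $\Omega(1,0)=DAD'$, where $D=B(0,-1)$, $A=A(1,0)$ and $D'=B(0,1)$. For a map $D=(x+Q(y),y)$, write $\partial D=Y_1^{-1}DY_1D^{-1}=(x+Q(y+1)-Q(y),y)$. Since $Y_1$ commutes with $A$, we obtain $A(\partial D')A^{-1}\equiv(\partial D)^{-1}$. By induction, $A(\partial^jD')A^{-1}\equiv(\partial^jD)^{-1}$ for all $j\geq1$.

For $j=n-1$ this reads $AX_cA^{-1}X_{c'}\in N$, with $c\neq0$. This is a non-trivial element of $\Jo$, so $N=G$.

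\subsection{Diagrams}
For the rest of the paper, $m\geq6$ in case (a), and $m\geq12$ is even in case (b). We assume that $N=G$ and seek a contradiction. For rulings $F,F'$, put $\rho(F,F')=\sqrt{F\cdot F'}$. This number is at least $1$ unless $F=F'$.

\begin{lemma}\label{ptolemy}
Any four rulings satisfy
\[
\rho(F_0,F_2)\rho(F_1,F_3)\leq\rho(F_0,F_1)\rho(F_2,F_3)+\rho(F_0,F_3)\rho(F_1,F_2).
\]
\end{lemma}

\begin{proof}
This is clear if $F_0$ equals one of the others. Otherwise, the differences of the classes $F_i/(F_0\cdot F_i)$ lie in $F_0^\perp$, where the intersection form is negative semi-definite. The statement is the triangle inequality for the associated seminorm.
\end{proof}

A \emph{diagram} on the $2$-sphere consists of the following data.
\begin{itemize}
\item A finite set of \emph{vertices}, and finitely many \emph{faces}. A face is an open disc with a marked centre, bounded by a closed path of $m$ edges between vertices. The closures of the faces meet each other, or themselves, only at vertices.
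\item A local system of fields isomorphic to $K$, with monodromy in $G$, on the complement of the vertices and the centres.
\item For each vertex, a ruling of this local system over a punctured neighbourhood of the vertex.
\item For each face, a $P$-sequence whose terms generate the rulings at the successive corners as one travels around the face. The monodromy around the centre is the shift by $m$.
\end{itemize}
We require the monodromy to be non-trivial around exactly one vertex. This vertex is \emph{bad} and the others are \emph{good}.

A diagram with $s$ faces expresses a non-trivial element preserving a ruling as a product of $s$ conjugates of $h^m$. Conversely, such an expression defines a local system on a sphere with $s+1$ punctures. Drawing a small face around $s$ of them gives a diagram. Since $N=G$, diagrams exist. We fix one with the least number $s\geq1$ of faces, and then with the least number $V$ of vertices. Every good vertex then lies on a face.

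At a vertex, a \emph{gap} is a sector between two consecutive corners of faces. A \emph{region} is a component of the complement of the vertices and the closed faces. Together with its edges, a region is a surface with boundary. Its ideal points are gaps, and possibly the bad vertex if that lies on no face. A region that is a disc with two edges is a \emph{bigon}. Parallel transport allows us to compare the rulings at the two ends of an arc between ideal points.

\begin{lemma}\label{zero}
The rulings at the two ends of an essential simple arc in a region are distinct.
\end{lemma}

\begin{proof}
Suppose that they agree, and contract the arc to a point. If the arc joins two different vertices, we get a diagram with fewer vertices. If it is a loop at $v$, we get two spheres. Each has a new vertex with the ruling of $v$, and the product of the two new monodromies is the monodromy at $v$. So one of the two spheres has exactly one bad vertex. Since the arc is essential, the other sphere contains a face or a further vertex. In both cases minimality is contradicted.
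\end{proof}

\begin{lemma}\label{cancel}
Consider two distinct corners on either side of a gap at a good vertex. Let $(t_i)$ and $(\tilde t_i)$ be their sequences, both indexed from the vertex in the direction of this gap. There are no constants $c_i$ with $\tilde t_i=c_it_i$ and $c_{i+m}=c_i$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise the two sequences define the same shift by $m$. They run in opposite directions with respect to the orientation of the sphere. If the two faces are distinct, their monodromies are therefore inverse to each other along a simple path joining the centres through the gap. The bad monodromy is then a product of $s-2$ conjugates of $h^m$, which is impossible.

If the two faces coincide, join the two corners inside the face and close this path through the gap. By choosing on which side of the centre to pass, we obtain a simple closed curve that leaves the centre and the bad vertex on the same side. Its monodromy is a product of fewer than $s$ conjugates of $h^m$. For some $j$, it sends each $t_i$ to a multiple of $t_{j-i}$. So it is non-trivial, and it preserves the ruling $k(t_a)$ if $j=2a$, or $k(t_a/t_{a+1})$ if $j=2a+1$. This again contradicts the minimality of $s$.
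\end{proof}

\subsection{An area inequality}
The two edges bounding a gap lead to two rulings, which we call its \emph{sides}.

\begin{prop}\label{area}
One can give each gap a weight $H\geq0$ so that:
\begin{enumerate}[(i)]
\item a gap with sides $F,F'$ has $H\geq\rho(F,F')$;
\item a gap with equal sides and $H<2$ belongs to a bigon;
\item the sum of all the weights is at most $6V-12-(3m-6)s$.
\end{enumerate}
\end{prop}

\begin{proof}
The gaps of a bigon have equal sides and receive weight $0$. No region is a disc with a single edge, because the ends of an edge have $\rho=1$. So every other region $U$ has an ideal triangulation. By Lemma~\ref{zero}, all its arcs have $\rho\geq1$.

We use Penner's lambda lengths \cite{Pe}. Two horoballs of $\mathbb{H}^2$ at signed distance $\delta$ have $\Lambda=\exp(\delta/2)$, and $\Lambda$ satisfies Ptolemy's equality in ideal quadrilaterals. Realize each triangle as an ideal triangle with horoballs at its vertices and with $\Lambda=\rho$ on its sides. If these lambda lengths are $a,b,c$, the horocyclic arc opposite to the side $a$ has length $a/(bc)$. Gluing the triangles makes $U$ a complete hyperbolic surface with geodesic boundary, and its universal cover $\tilde U$ is a convex subset of $\mathbb{H}^2$. Let $H$ be the length of the horocyclic arc across a gap.

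Any two ideal points of $\tilde U$ satisfy $\rho\leq\Lambda$. We prove this by induction on the number of arcs of the triangulation that separate them. If one such arc is chosen, the quadrilateral spanned by its ends and the two points has four sides with fewer crossings. Lemma~\ref{ptolemy} and Ptolemy's equality then give the inequality. Since boundary edges have $\Lambda=1$, we obtain (i).

Consider a gap of $U$ with equal sides. If its two edges were distinct, the arc running along them would contradict Lemma~\ref{zero}. So they are the same edge. The triangle on this edge, with other sides $a$ and $b$, contributes $a/b+b/a\geq2$ to $H$. This proves (ii).

We claim that the horoballs of $\tilde U$ have disjoint interiors. Otherwise choose a pair with least $\Lambda<1$; there are only finitely many overlapping pairs up to deck transformations. If the geodesic joining them crossed one of its translates, Ptolemy's equality would give $\Lambda^2\geq2\Lambda^2$. So it projects to an essential simple arc. This arc has $\rho\leq\Lambda<1$, against Lemma~\ref{zero}.

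Each boundary edge is covered by the two tangent horoballs at its ends, so no other horoball crosses it. The horoballs therefore give disjoint embedded cusp neighbourhoods in the double of $U$, and the area of each is the length of its boundary. By B\"or\"oczky's theorem \cite{Bo} (see also \cite{Ag}), such neighbourhoods cover at most $3/\pi$ of the area of a complete hyperbolic surface of finite area. So the weights in $U$ add up to at most three times its number of triangles.

A region with $e_U$ edges has $e_U-2\chi(U)$ triangles, and this number is $0$ for a bigon. Since $\sum e_U=ms$ and $\sum\chi(U)=2-V+ms-s$, there are $2V-4-(m-2)s$ triangles in all. This gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{henon}}
We shall give non-negative weights to the corners, so that each face has total at most $3m-6$, and so that the corners and gaps at each good vertex have total at least $6$. Proposition~\ref{area}(iii) then yields $6(V-1)\leq6V-12$, which is the desired contradiction.

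For a good vertex $v$, let $r$ be the number of its corners and $H_v$ the total weight of its gaps. Call $v$ \emph{flat} if $r=2$ and both gaps belong to bigons. If $r=1$, then $H_v\geq\sqrt n\geq4$.

Suppose that $r=2$ and $H_v<2$. Then one gap has equal sides, and the sides of the other have intersection number at most $3$, so Lemma~\ref{match} applies. As $P$ has no term of degree $n-1$ and $p\nmid n$, we get $\beta=0$ and $\alpha'=\alpha^n$. In case (a), the term of degree $n-2$ also gives $\alpha=\pm1$. In both cases $P(\alpha t)=\alpha^nP(t)$, so
\begin{equation}\label{flat}
(\tilde t_{-1},\tilde t_0,\tilde t_1)=(\alpha^nt_{-1}+b,\ \alpha t_0,\ \alpha^nt_1-b)
\end{equation}
for some $b\in k$. Both gaps thus have equal sides, and $v$ is flat by Proposition~\ref{area}(ii). So a non-flat good vertex with $r=2$ has $H_v\geq2$, and \eqref{flat} holds at every flat vertex.

If $b=0$ and $\alpha^{n^2}=\alpha$, then $\tilde t_i/t_i$ equals $\alpha$ for even $i$ and $\alpha^n$ for odd $i$. This ratio is constant in case (a), and $m$ is even in case (b), so Lemma~\ref{cancel} forbids it. There are two consequences. First, $b\neq0$ in case (a). Second, no edge has two flat ends, since comparing \eqref{flat} at the two ends would give $b=0$ and $\alpha^{n^2}=\alpha$.

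\smallskip
\emph{Case} (b). Give weight $3$ to the corners at flat vertices and $2$ to all others. At most half of the corners of a face are flat, so its total is at most $5m/2\leq3m-6$. By the bounds above, each good vertex has total at least $6$.

\smallskip
\emph{Case} (a). Give weight $3$ to the flat corners. Give any other corner the weight $2-j/2$, where $j\in\{0,1,2\}$ is the number of flat corners next to it in its face. Each face has total $2m\leq3m-6$, and each flat vertex has total $6$.

Let $v$ be good and not flat. Call a gap at $v$ \emph{long} if it belongs to a bigon whose other end is flat, and let $e$ be the number of long gaps. The total at $v$ is $2r-e+H_v$.

Consider $q\leq5$ consecutive corners at $v$ that are joined by long gaps. The negative of a $P$-sequence is again a $P$-sequence. So by \eqref{flat} we may choose signs such that the corners carry triples $(y_{i-1},\,t+b_i,\,y_i)$ for $1\leq i\leq q$, with $b_i\neq b_{i+1}$. Then
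\[
y_q=\pm y_0\pm Q(t),\qquad Q(t)=\sum_{i=1}^q(-1)^iP(t+b_i),
\]
and the two extreme rulings have intersection number $\deg Q$. This degree is $n$ if $q$ is odd, and $n-1$ if $q=2$. For $q=4$ it is at least $n-2$. Indeed, if the coefficient of $t^{n-1}$ vanishes, then $b_1+b_3=b_2+b_4$, and the coefficient of $t^{n-2}$ is
\[
\pm\,n(n-1)\,p_n\,(b_1-b_2)(b_2-b_3)\neq0.
\]
We now distinguish cases according to the number $r-e$ of gaps that are not long.
\begin{itemize}
\item If $r-e\geq3$, then $2r-e\geq6$.
\item If $r-e=2$, the total is $4+e+H_v$. For $e=0$ we know that $H_v\geq2$. For $e=1$ we have $H_v\geq1$: otherwise both remaining gaps have equal sides, so a run with $q=1$ and a run with $q=2$ have the same extreme rulings, which gives $n=n-1$. For $e\geq2$ there is nothing to prove.
\item If $r-e=1$, the total is $r+1+H_v$. We have $H_v\geq4$ if $r=1$, and $H_v\geq\sqrt{n-2}>3$ if $2\leq r\leq4$.
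\item If $r=e$, the run of all $r$ corners has equal extreme rulings. So $r\geq6$, and the total is at least $r$.
\end{itemize}
In every case the total is at least $6$, and the theorem is proved. \qed

\end{document}
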